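\documentclass[oneside,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Ad}{Ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
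\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Higher torsion for spaces of commuting elements]{Higher torsion for spaces of commuting elements in Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected complex reductive group with Weyl group $W$, and let $C_m(G)_1$ be the component of the trivial tuple in the space of commuting $m$-tuples. Gritschacher and Hone showed that for $m\geq 2$ the torsion primes of $C_m(G)_1$ are the primes dividing $|W|$. We pass from primes to prime powers. For $m\geq 3$ and every $G$, the order of each element of $W$ is the order of an integral cohomology class of $C_m(G)_1$. For $m=2$ we prove that $|W|$ annihilates all torsion, and we obtain the same lower bound for several families of groups, including $GL_n$, $SL_n$, $Sp_{2n}$ and $Spin_{2n}$. Quaternion subgroups of $W$ give further torsion, whose order need not be that of any element of $W$.
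\end{abstract}

\maketitle

\section{Introduction}

Given a Lie group $G$ and $m\geq 1$, let
\[
C_m(G)=\Hom(\Z^m,G)\subseteq G^m
\]
be its space of commuting $m$-tuples, and let $C_m(G)_1$ be the component of the trivial homomorphism. Below, $G$ is a connected complex reductive group with Weyl group $W$, and (co)homology is integral unless other coefficients are shown. We write
\[
e_m(G)=\text{the exponent of the torsion subgroup of }H^*(C_m(G)_1).
\]
Gritschacher and Hone \cite[Theorem 1.1]{GH} proved that for $m\geq2$ the integers $e_m(G)$ and $|W|$ have the same prime factors. This paper concerns the powers to which these primes occur. Let $\exp W$ be the least common multiple of the orders of the elements of $W$, and let $\ft$ be the Lie algebra of a compact maximal torus.

\begin{theorem}\label{thm:main}
For every $G$ and every $m\geq 3$, the integer $\exp W$ divides $e_m(G)$.

More precisely, let $P\leq W$ be a nontrivial $p$-subgroup which is cyclic or generalised quaternion, and let $z\in P$ have order $p$. Then $H^{j}(C_m(G)_1)$ contains an element of order $|P|$ for $j=\dim_\C G+2\dim\ft^z+1$.
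\end{theorem}

The case $|P|=p$ gives the existence part of the theorem of Gritschacher and Hone for $m\geq3$. Table \ref{tbl} lists the divisors of $e_m(G)$ supplied by each simple factor of $G$, whatever the isogeny type.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
$A_{n-1}$ & $B_n,\ C_n$ & $D_n\ (n\geq4)$ & $G_2$ & $F_4$ & $E_6$ & $E_7$ & $E_8$\\
\hline
$\lambda(n)$ & $2\lambda(n)$ & $2\lambda(n)$ & $6$ & $24$ & $360$ & $2520$ & $5040$\\
\hline
\end{tabular}
\medskip
\caption{Divisors of $e_m(G)$ for $m\geq 3$. Here $\lambda(n)=\lcm(1,\dots,n)$.}
\label{tbl}
\end{table}

All these classes lie in a direct summand that depends only on the reflection group $W$. Let $\Omega\subset\ft^3$ be the set of triples with trivial stabiliser in $W$, and let $r=\dim\ft$.

\begin{theorem}\label{thm:summand}
For all $i\geq 0$ and $m\geq3$, the group $H^i(\Omega/W)$ is a direct summand of $H_{\dim_\C G+2r-i}(C_m(G)_1)$.
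\end{theorem}

For $G=GL_n$, the space $\Omega/W$ is the unordered configuration space of $n$ points in $\R^3$.

For commuting pairs we have a bound in each direction.

\begin{theorem}\label{thm:pairs}
For every $G$, the integer $e_2(G)$ divides $|W|$. If $W$ has an element of order $p^k$, then $p^k$ divides $e_2(G)$ in each of the following cases:
\begin{enumerate}
\item[(a)] $p$ is odd and $H^*(G)$ has no $p$-torsion;
\item[(b)] all simple factors of $G$ have type $A$, and $\pi_1(G)$ has no $p$-torsion;
\item[(c)] $p=2$ and $G$ is $Sp_{2n}$, $Spin_{2n}$, $G_2$, $F_4$ or $E_8$.
\end{enumerate}
\end{theorem}

Together with \cite{GH}, this gives
\[
\exp W\ \big|\ e_2(G)\ \big|\ |W|\qquad\text{for } G=GL_n,\ SL_n,\ Sp_{2n},\ Spin_{2n},\ G_2,\ F_4 .
\]
It also shows, for any $G$, that the $p$-part of $e_2(G)$ is exactly $p$ when $p$ divides $|W|$ just once.

The lower bound $\exp W$ is attained: the calculations of \cite{BJS,Crabb} and the K\"unneth theorem give $e_m(SL_2\times\dots\times SL_2)=2$ for all $m\geq2$. One might guess that $e_m(G)=\exp W$ in general, but this is false.

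\begin{theorem}\label{thm:quaternion}
For every $m\geq2$ we have $8\mid e_m(Spin_8)$ and $16\mid e_m(E_8)$. The respective Weyl groups have no elements of order $8$ and $16$.
\end{theorem}

We do not determine $e_m(G)$ in general, and for $m=2$ we do not prove the lower bound for every $G$. For $m\geq3$ our upper bound is a power of $|W|$ independent of $m$ (Proposition \ref{prop:uniform}). Analogues for compact Lie algebras are given in Section \ref{sec:lie}.

The rational cohomology of these spaces was computed by Baird \cite{Baird}. The assertion that all torsion has order dividing $|W|$ is attributed to Baird in \cite{RS}; however, his theorem concerns fields of characteristic prime to $|W|$, and restricts only the primes. Kishimoto and Takeda \cite{KT} found the torsion primes for $SU(n)$, $G_2$, $F_4$ and $E_6$, using the top line of a spectral sequence over the Weyl alcove. The case $m=2$ of Proposition \ref{prop:detect} is a close relative of the direct summand they describe. The general result of \cite{GH} is proved by Smith theory, which counts cyclic summands without seeing their orders. Gritschacher \cite{Grit} showed that the \emph{equivariant} cohomology of $C_2(GL_n)$ is torsion free.

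The proof of Theorem \ref{thm:main} needs neither Smith theory nor the classification of root systems. It has three steps.
\begin{enumerate}
\item Poincar\'e duality on Baird's resolution turns a cohomology class of $W$ into a homology class of $C_3(G)_1$.
\item The restriction of the original class to $\Omega/W$ can be recovered from this homology class, by means of a map $\Omega\to K/T$ to the flag manifold constructed by Atiyah and Bielawski \cite{AB}.
\item A class represented by a cycle in $\ft^3$ on which $W$ acts by the sign character keeps its order when restricted to $\Omega/W$. The $W$-orbit of $\ft^z\times\ft^z\times\ft$ is such a cycle.
\end{enumerate}
For pairs the main tool is a transfer of degree $|W|$. It is modelled on the Becker--Gottlieb transfer \cite{BG} and on the elliptic Grothendieck--Springer map of Ben-Zvi and Nadler \cite{BZN}, but we construct it directly.

\section{The space of commuting elements}

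Let $K\subset G$ be a maximal compact subgroup. The following theorem of Pettet and Souto \cite{PS} lets us work with $K$. All our results therefore hold for compact connected Lie groups as well.

\begin{theorem}\label{thm:PS}
The inclusion $C_m(K)_1\to C_m(G)_1$ is a homotopy equivalence.
\end{theorem}

The space $C_m(K)_1$ is compact and semialgebraic, hence a finite complex. In particular, $H_j$ and $H^{j+1}$ have isomorphic torsion subgroups. Inserting and forgetting coordinates makes $C_m(K)_1$ a retract of $C_{m+1}(K)_1$.

Fix a maximal torus $T\subset K$, with Lie algebra $\ft$, and put $\nu=\dim K/T$. Let $\eps$ be the sign representation of $W$ on $\Z$. The group $W$ acts freely on $K/T$ by $w\cdot gT=gw^{-1}T$, with orientation character $\eps$. Conjugation defines maps
\[
\phi\colon K/T\times T^m\to C_m(K)_1,\qquad \pi\colon X_m=K/T\times_WT^m\to C_m(K)_1 .
\]
Here $X_m$ is a closed manifold of dimension $\nu+mr$, with orientation system $\eps^{m+1}$. We use the following results of Baird \cite{Baird}.

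\begin{proposition}\label{prop:baird}
The map $\phi$ is surjective, and it induces isomorphisms
\begin{align*}
H^*(C_m(K)_1,\Q)&\cong H^*(K/T\times T^m,\Q)^W,\\
H_K^*(C_m(K)_1,\Q)&\cong H^*(BT\times T^m,\Q)^W .
\end{align*}
In particular, $H_K^*(C_m(K)_1,\Q)\to H^*(C_m(K)_1,\Q)$ is onto.
\end{proposition}

A point of $X_m$ is a maximal torus together with an $m$-tuple in it. The fibre of $\pi$ over $t\in T^m$ is therefore the space $L/N_L(T)$ of maximal tori of $L=Z_K(t)_0$.

For a $W$-space $Y$, let $Y^\circ$ be the set of points with trivial stabiliser. If $t\in(T^m)^\circ$, then no root is trivial on $t$, so $L=T$ and the fibre is a point. Since $\pi$ is a closed surjection, we obtain the next lemma.

\begin{lemma}\label{lem:open}
If $Y\subset T^m$ is open and $W$-invariant, then $\pi$ maps $K/T\times_WY^\circ$ homeomorphically onto an open subset of $C_m(K)_1$.
\end{lemma}

The description of the fibres also shows that, for a fixed group, only finitely many orders occur as $m$ varies.

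\begin{proposition}\label{prop:uniform}
For all $m$, the integer $e_m(G)$ divides $|W|^{\nu+1}$.
\end{proposition}

\begin{proof}
The spaces $K/T\times T^m$ and $L/T$ have torsion-free cohomology. By the transfer for finite coverings, $|W|$ annihilates the torsion in $H^*(X_m)$. For the same reason it annihilates the reduced cohomology of the rationally acyclic spaces $L/N_L(T)$. So the sheaves $R^j\pi_*\Z$ are annihilated by $|W|$ for $j\geq1$, and they vanish for $j>\nu$. The Leray spectral sequence now shows that $|W|^\nu$ annihilates $\ker\pi^*$.
\end{proof}

\section{Torsion via anti-invariant cycles}\label{sec:cycles}

In this section and the next we treat two situations together:
\begin{enumerate}
\item[(I)] $m=3$ and $Y=\ft^3$;
\item[(II)] $m=2$, the group $K$ is simply connected, and $Y=T\times\ft$.
\end{enumerate}
In both, $Y$ is a $W$-manifold of dimension $mr$ with orientation character $\eps^m$, and all stabilisers are generated by reflections. Indeed, the stabiliser of a vector in a finite reflection group is generated by reflections, and so is the stabiliser of a point of $T$ when $K$ is simply connected. Put $\Lambda=\eps^{m+1}$.

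Take an equivariant triangulation of $Y$ in which the stabiliser of each simplex fixes it pointwise. Let $\mathcal C_*$ be its complex of locally finite chains. Poincar\'e duality identifies the hypercohomology of $W$ with coefficients in $\mathcal C_*\otimes\eps$ with Borel cohomology:
\[
\HH^{-j}(W,\mathcal C_*\otimes\eps)\cong H_W^{mr-j}(Y,\Lambda).
\]
Call a $j$-cycle $\zeta$ \emph{anti-invariant} if $w\zeta=\eps(w)\zeta$ for all $w\in W$. Such a cycle has a class $\cl(\zeta)\in H_W^{mr-j}(Y,\Lambda)$. The same construction applies to subgroups of $W$, and it commutes with restriction and corestriction. The class of an invariant submanifold is the image of the equivariant Thom class of its normal bundle. We always choose the triangulation so that the cycle under consideration is simplicial.

\begin{lemma}\label{lem:split}
The restriction map
\[
\rho\colon H_W^i(Y,\Lambda)\to H^i(Y^\circ/W,\Lambda)
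\]
has an additive section, whose image consists of the classes of anti-invariant cycles. In particular, $\cl(\zeta)$ and $\rho\cl(\zeta)$ have the same order.
\end{lemma}

\begin{proof}
Put $j=mr-i$. The set $Y\setminus Y^\circ$ is a subcomplex. Let $\overline{\mathcal C}_*$ be the quotient of $\mathcal C_*$ by the chains supported there; it computes the Borel--Moore homology of $Y^\circ$. Its terms are coinduced $W$-modules, so
\[
H_j\big((\overline{\mathcal C}_*\otimes\eps)^W\big)\cong\HH^{-j}(W,\overline{\mathcal C}_*\otimes\eps)\cong H^i(Y^\circ/W,\Lambda).
\]
Every simplex of $Y\setminus Y^\circ$ is fixed pointwise by a reflection, so its coefficient in an anti-invariant chain is zero. Hence $(\mathcal C_*\otimes\eps)^W\to(\overline{\mathcal C}_*\otimes\eps)^W$ is an isomorphism of complexes. It follows that the composite
\[
H_j\big((\mathcal C_*\otimes\eps)^W\big)\xrightarrow{\ \cl\ }H^i_W(Y,\Lambda)\xrightarrow{\ \rho\ }H^i(Y^\circ/W,\Lambda)
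\]
is an isomorphism.
\end{proof}

\begin{remark}
The surjectivity of $\rho$ in situation (I) is classical for symmetric groups. For comparisons of this kind between the cohomology of $W$ and that of quotients of arrangement complements, see Vassiliev \cite{Vas} and De Concini--Salvetti \cite{DS}.
\end{remark}

Now fix $P$ and $z$ as in Theorem \ref{thm:main}. Then $\langle z\rangle$ is the only subgroup of order $p$ in $P$. Put
\[
\fa=\ft^z,\qquad A=\exp\fa\subset T,\qquad \fb=\ft/\fa,\qquad c=\dim\fb>0 .
\]
The group $P$ preserves $\fa$. It acts freely on $\fb\setminus\{0\}$, because every nontrivial subgroup of $P$ contains $z$.

\begin{lemma}\label{lem:euler}
Let $V$ be $\fb$ or $\fb\otimes\C$. The Euler class $e(V)\in H^{\dim V}(P,\det V)$ has order $|P|$, where $\dim$ and $\det$ refer to the underlying real representation.
\end{lemma}

\begin{proof}
Let $S$ be the unit sphere of $V$. As $P$ acts freely on $S$, the Gysin sequence reads
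\[
H^{\dim V-1}(S/P,\det V)\to H^0(P,\Z)\xrightarrow{\ e(V)\ }H^{\dim V}(P,\det V).
\]
The first map pulls a class back to $S$ and integrates it. Its image is thus $|P|\Z$.
\end{proof}

In situation (I), orient $\fa'\times\fa'=\fa'\otimes\C$ by its complex structure, for each subspace $\fa'$ in the orbit $W\fa$. Then
\[
\zeta=\sum_{\fa'\in W\fa}[\fa'\times\fa'\times\ft]
\]
is an anti-invariant cycle of codimension $2c$.

\begin{proposition}\label{prop:flat}
The class $\cl(\zeta)\in H^{2c}_W(\ft^3)=H^{2c}(W)$ has finite order divisible by $|P|$.
\end{proposition}

\begin{proof}
The group $H^{2c}(W)$ is finite. Splitting $W\fa$ into $P$-orbits, we see that the restriction of $\cl(\zeta)$ to $P$ is
\[
\sum_{\fa'\in P\backslash W\fa}\cor_{P'}^P\,e\big((\ft/\fa')\otimes\C\big),
\]
where $P'$ is the setwise stabiliser of $\fa'$ in $P$. The term $\fa'=\fa$ has order $|P|$, by Lemma \ref{lem:euler}. It suffices to show that all other terms are annihilated by $|P|/p$.

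If $P'\neq P$, the term is annihilated by $|P'|$, which divides $|P|/p$. Suppose that $P'=P$ and $\fa'\neq\fa$. The two subspaces have equal dimension, so $\fa\not\subset\fa'$. Hence $z$ fixes a nonzero vector of $\ft/\fa'$, and the Euler class restricts to zero on $\langle z\rangle$. It is therefore annihilated by the index $|P|/p$.
\end{proof}

In situation (II) we use points in place of subspaces.

\begin{proposition}\label{prop:points}
Let $\zeta_0=\sum n_t[t]$ be a $W$-invariant $0$-cycle on $T$, supported at elements of finite order. Suppose that $\sum_{t\in T}n_t=0$ and that $\sum_{t\in A}n_t$ is prime to $p$. Then the anti-invariant cycle $\zeta_0\times[\ft]$ has a class of finite order divisible by $|P|$.
\end{proposition}

\begin{proof}
The class lies in $H^r_W(T\times\ft,\eps)=H_W^r(T,\eps)$, where it is the equivariant Poincar\'e dual of $\zeta_0$. Its image in $H^r(T)$ is zero, so it is annihilated by $|W|$.

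Restrict it to $P$, push it forward along $T\to T/A$, and restrict the result to the identity of $T/A$, where the tangent space is $\fb$. Only the points of $A$ contribute, and we obtain $\big(\sum_{t\in A}n_t\big)e(\fb)$. This has order $|P|$ by Lemma \ref{lem:euler}.
\end{proof}

\section{Reduction to the regular locus}\label{sec:regular}

We now move these classes into the homology of $C_m(K)_1$. To recover them afterwards, we need a continuous choice of flag over $Y^\circ$.

\begin{lemma}\label{lem:section}
In situations \textup{(I)} and \textup{(II)} there is a continuous $W$-equivariant map $f\colon Y^\circ\to K/T$.
\end{lemma}

\begin{proof}
In situation (I) this is the theorem of Atiyah and Bielawski \cite[(1.3) and \S3]{AB}, valid for every compact connected Lie group.

In situation (II), identify $Y$ with the complex torus $T_\C\subset G$. By Steinberg \cite{St}, the adjoint quotient $\chi\colon G\to T_\C/W$ of a simply connected group has an algebraic section $\sigma$. For $t\in T_\C^\circ$, the centraliser of $t$ is $T_\C$, and the fibre of $\chi$ through $t$ is its conjugacy class. So there is a unique coset $gT_\C$ with $gtg^{-1}=\sigma\chi(t)$. This defines a $W$-map $T_\C^\circ\to G/T_\C$. It is continuous, because conjugation $G/T_\C\times T_\C^\circ\to G$ is a local diffeomorphism.

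Let $\fm$ be the orthogonal complement of $\ft$ in the Lie algebra $\fk$ of $K$. Mostow's decomposition \cite{Mos} says that $[k,u]\mapsto k\exp(iu)T_\C$ is a diffeomorphism $K\times_T\fm\to G/T_\C$. The resulting projection $G/T_\C\to K/T$ is $W$-equivariant, and we compose with it.
\end{proof}

\begin{proposition}\label{prop:detect}
In situations \textup{(I)} and \textup{(II)}, the map $\rho$ factors as
\[
H^i_W(Y,\Lambda)\to H_{\nu+mr-i}(C_m(K)_1)\to H^i(Y^\circ/W,\Lambda).
\]
\end{proposition}

\begin{proof}
Identify $\ft$ equivariantly with a small open ball about $1\in T$. This makes $Y$ an invariant open subset of $T^m$. Define $\kappa\colon T^m\to Y$ to be constant in situation (I), and by $\kappa(t,s)=(t,1)$ in situation (II). Then $\kappa|_Y$ is equivariantly homotopic to the identity.

Since $W$ acts freely on $K/T$, there is a $W$-map $K/T\to EW$. Together with $\kappa$ it gives a map $\gamma\colon X_m\to EW\times_WY$. The first homomorphism is
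\[
\theta\mapsto\pi_*\big(\gamma^*\theta\cap[X_m]\big).
\]
This makes sense because $\Lambda$ is the orientation system of $X_m$.

By Lemma \ref{lem:open}, the manifold $O=K/T\times_WY^\circ$ is an open subset of both $X_m$ and $C_m(K)_1$. The second homomorphism is the composite
\[
H_{\nu+mr-i}(C_m(K)_1)\to H^{BM}_{\nu+mr-i}(O)\cong H^i(O,\Lambda)\to H^i(Y^\circ/W,\Lambda).
\]
The last arrow is pullback along the section $[y]\mapsto[f(y),y]$ provided by Lemma \ref{lem:section}.

The image of $\theta$ in $H^i(O,\Lambda)$ is $(\gamma^*\theta)|_O$. Pulling back along the section, we get the pullback of $\theta$ along a map $Y^\circ/W\to EW\times_WY$. This map is induced by some $W$-map $Y^\circ\to EW$ and by $\kappa|_{Y^\circ}$. All $W$-maps $Y^\circ\to EW$ are equivariantly homotopic, and $\kappa|_{Y^\circ}$ is equivariantly homotopic to the inclusion. So the result is $\rho(\theta)$.
\end{proof}

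\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:summand}]
We may assume that $m=3$, and we work in situation (I), where $Y^\circ=\Omega$. Note that $\nu+3r=\dim K+2r$. The map $\rho$ has a section by Lemma \ref{lem:split}, so Proposition \ref{prop:detect} gives Theorem \ref{thm:summand}.

Next take the class $\cl(\zeta)$ of Proposition \ref{prop:flat}. Its image in the homology of $C_3(K)_1$ is a torsion class of degree
\[
\dim K+2r-2c=\dim K+2\dim\ft^z .
\]
This class maps to $\rho\cl(\zeta)$, whose order is divisible by $|P|$ by Lemma \ref{lem:split}. A suitable multiple of it therefore has order $|P|$. Passing to cohomology raises the degree by one. Finally, $\exp W$ is the least common multiple of the orders of the cyclic subgroups of prime power order.
\end{proof}

The same argument in situation (II) proves the following criterion.

\begin{corollary}\label{cor:points}
Let $K$ be simply connected. If a $0$-cycle as in Proposition \ref{prop:points} exists, then $H^{\dim K+1}(C_2(K)_1)$ has an element of order $|P|$. Such a cycle exists whenever $\ft^z=0$.
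\end{corollary}

\begin{proof}
For the last statement, note that $A=\{1\}$ and take $\zeta_0=\sum_{t^p=1}[t]-p^r[1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}\textup{(c)} and Theorem \ref{thm:quaternion}]
For the classical groups of rank $n$, let $q$ be the largest power of $2$ with $q\leq n$. A signed permutation of $n$ letters whose order is a power of $2$ has order at most $2q$. So it suffices to find a class of order $2q$.

\emph{Type $C_n$.} Here $T=(S^1)^n$. Let $P$ be generated by a negative $q$-cycle on the first $q$ coordinates. Then $|P|=2q$ and $A=\{t_1=\dots=t_q=1\}$. For $J\subset\{1,\dots,n\}$, let $t_J\in T$ have entries $-1$ in the positions $J$ and $1$ elsewhere. The cycle
\[
\zeta_0=\sum_{|I|=q}\ \sum_{J\subset I}(-1)^{|J|}[t_J]
\]
is invariant and has degree zero. The contribution of $I$ to $\sum_{t\in A}n_t$ is the sum of $(-1)^{|J|}$ over all $J\subset I\setminus\{1,\dots,q\}$. This is $1$ if $I=\{1,\dots,q\}$ and $0$ otherwise, so Corollary \ref{cor:points} applies.

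\emph{Type $D_n$, $n\geq4$.} Let $P$ be the generalised quaternion group of order $2q$. It acts by signed permutations of the first $q$ coordinates, through the representation induced from the sign character of $\langle z\rangle$. An element of order $d>1$ is a product of $2q/d$ negative cycles. This number is even because $P$ is not cyclic, so $P\leq W(D_n)$. Let $c_0\in Spin(2n)$ be a central element over $-1\in SO(2n)$. The image of $A$ in $SO(2n)$ fixes a nonzero vector, so $c_0\notin A$, and we may take $\zeta_0=[1]-[c_0]$. The groups $Spin_{2n}$ with $n\leq3$ fall under part (b), proved in Section \ref{sec:classical}.

\emph{Exceptional types.} The largest $2$-power order of an element of $W$ is $2$ for $G_2$, and $8$ for $F_4$ and $E_8$. Indeed, if a primitive $d$-th root of unity is an eigenvalue of an element of $W$, then $d$ divides one of the degrees of $W$ \cite{Sp}. Take $P=\{\pm1\}$ for $G_2$. For $F_4$, take the subgroup generated by a negative $4$-cycle in $W(B_4)$. For $E_8$, take the quaternion subgroup of order $16$ in $W(D_8)$ constructed above. In each case $z=-1$, and Corollary \ref{cor:points} applies.

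We have found classes of order $8$ for $Spin_8$ and of order $16$ for $E_8$. The degrees of $W(D_4)$ are $2,4,4,6$, so this group has no element of order $8$.
\end{proof}

\section{A transfer for commuting pairs}\label{sec:transfer}

In this section and the next, $K$ is any compact connected Lie group and $C=C_2(K)_1$. We shall show that $T^2\subset C$ is cut out by a section of a vector bundle of real rank $\nu$, and use this to define a transfer for $\phi$.

Write $\fk=\ft\oplus\fm$ and $\fm=\bigoplus_{\alpha>0}\fm_\alpha$. Identify each $\fm_\alpha$ isometrically with $\C$, so that $\Ad(t)$ is multiplication by $\alpha(t)\in S^1$. Choose a continuous family of complex lines $\ell(a,b)\subset\C^2$, for $(a,b)\in S^1\times S^1$, such that
\begin{equation}\label{eq:lines}
\begin{aligned}
\ell(1,1)&=\C\cdot(1,i),\\
\ell(a,b)&\neq\C\cdot(1-a,1-b)\quad\text{for }(a,b)\neq(1,1).
\end{aligned}
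\end{equation}
Such a family exists. Near $(1,1)$ the constant family works, because $1-a$ and $1-b$ are nearly purely imaginary there. Away from $(1,1)$ the permitted lines form a bundle of affine spaces, so we can patch with a partition of unity.

Let $\mathcal V$ be the $T$-equivariant complex vector bundle on $T^2$ with fibres
\[
\mathcal V_{(t,s)}=\bigoplus_{\alpha>0}\ (\fm_\alpha\oplus\fm_\alpha)\big/\ell(\alpha(t),\alpha(s)).
\]
Its weights are the positive roots. A pair in $K^2$ close to $T^2$ can be written uniquely as $(e^ut,e^vs)$, with $t,s\in T$ and with $u,v\in\fm$ small. Let $F(e^ut,e^vs)\in\mathcal V_{(t,s)}$ be the image of $(u,v)$. This is a $T$-equivariant section of the pullback of $\mathcal V$.

\begin{lemma}\label{lem:zero}
On a small enough $T$-invariant neighbourhood of $T^2$ in $C$, the zero set of $F$ is $T^2$.
\end{lemma}

\begin{proof}
Write $t\cdot v$ for $\Ad(t)v$. The pair $(e^ut,e^vs)$ commutes if and only if $e^ue^{t\cdot v}=e^ve^{s\cdot u}$. With $\delta=|(u,v)|$, the Baker--Campbell--Hausdorff formula turns this into
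\begin{equation}\label{eq:bch}
u+t\cdot v+\tfrac12[u,t\cdot v]=v+s\cdot u+\tfrac12[v,s\cdot u]+O(\delta^3),
\end{equation}
uniformly in $t$ and $s$.

Suppose that the lemma fails. Then there is a sequence of commuting zeros of $F$ with $\delta>0$ and $\delta\to0$. After passing to a subsequence, the pairs $(t,s)$ and the unit vectors $(u,v)/\delta$ converge. We denote the limits again by $(t,s)$ and $(u,v)$. By continuity, $(u_\alpha,v_\alpha)\in\ell(\alpha(t),\alpha(s))$ for each $\alpha$. Divide \eqref{eq:bch} by $\delta$, and its $\ft$-component by $\delta^2$. In the limit we obtain
\[
(1-\alpha(s))u_\alpha=(1-\alpha(t))v_\alpha,\qquad [u,t\cdot v]-[v,s\cdot u]\in\fm .
\]

By \eqref{eq:lines}, the first equation forces $u_\alpha=v_\alpha=0$ unless $\alpha(t)=\alpha(s)=1$, in which case $v_\alpha=iu_\alpha$. Hence $t\cdot v=v$ and $s\cdot u=u$, and the second condition becomes $[u,v]\in\fm$. Take $h$ in the open positive chamber of $\ft$. It acts on $\fm_\alpha$ by $i\lambda_\alpha$ with $\lambda_\alpha>0$, and
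\begin{equation}\label{eq:moment}
0=\langle h,[u,v]\rangle=\langle[h,u],v\rangle=\sum_{\alpha>0}\lambda_\alpha|u_\alpha|^2 .
\end{equation}
So $u=v=0$, which is impossible for a unit vector.
\end{proof}

\begin{proposition}\label{prop:transfer}
There are homomorphisms of degree zero
\[
\phi_!\colon H^*(K/T\times T^2)\to H^*(C),\qquad\phi_!\colon H^*(BT\times T^2)\to H_K^*(C),
\]
compatible with forgetting the action, with the following properties.
\begin{enumerate}
\item $\phi_!(\phi^*y\cdot x)=y\cdot\phi_!(x)$ for all classes $x$ and $y$.
\item For $x\in H^*(BT,\Q)$, the restriction of $\phi_!(x)$ to the fixed point $(1,1)\in C$ is $\sum_{w\in W}wx$. In particular, $\phi_!(1)=|W|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $E$ be either $K$ or a highly connected compact manifold with a free $K$-action. The map $E\times_TC\to E\times_KC$ is a bundle with fibre $K/T$. Its restriction to the closed subspace $E/T\times T^2$ is the map induced by $\phi$. By Lemma \ref{lem:zero} and excision, the Thom class of $\mathcal V$ pulls back along $F$ to a class
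\[
\tau\in H^\nu\big(E\times_TC,\ E\times_T(C\setminus T^2)\big).
\]

Any $x\in H^*(E/T\times T^2)$ extends to a neighbourhood of this subspace, and two extensions agree on a smaller neighbourhood. So the product $x\tau$ is a well-defined class in the relative group, and hence in $H^*(E\times_TC)$. Define $\phi_!(x)$ by integrating $x\tau$ along the fibre $K/T$. This is natural in $E$, and (1) is the projection formula.

At the point $(1,1)$, the class $\tau$ restricts to $\prod_{\alpha>0}\alpha$. This is the Euler class of the tangent bundle along the fibres of $BT\to BK$. Integrating $x\prod_{\alpha>0}\alpha$ along these fibres gives $\sum_wwx$, which proves (2).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:pairs}]
If $y\in H^*(C)$ is torsion, then $\phi^*y=0$, because $H^*(K/T\times T^2)$ is torsion free. Hence $|W|\,y=\phi_!\phi^*y=0$.
\end{proof}

\section{The classical case}\label{sec:classical}

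It remains to prove parts (a) and (b) of Theorem \ref{thm:pairs}. We produce torsion classes with the transfer, and bound their orders from below by the denominators of averaged polynomials.

Let $\omega$ be a generator of $H^{2r}(T^2)$; it is $W$-invariant. By Proposition \ref{prop:baird}, there is a unique $\eta\in H_K^{2r}(C,\Q)$ with $\phi^*\eta=|W|\,\omega$. Let $\bar\eta=\bar\eta_K\in H^{2r}(C,\Q)$ be its image. For $x\in H^*(BT,\Q)$ put
\[
\av(x)=\frac1{|W|}\sum_{w\in W}wx\in H^*(BK,\Q).
\]
Then in rational cohomology we have
\begin{equation}\label{eq:average}
\phi_!(x\omega)=\av(x)\,\eta .
\end{equation}
Indeed, Proposition \ref{prop:transfer}(1) gives $\phi_!(x\omega)=\eta\,\phi_!(x)/|W|$. The class $\omega$ annihilates $H^{>0}(T^2)$, so a product with $\eta$ depends only on the restriction of the other factor to $(1,1)$. Now apply Proposition \ref{prop:transfer}(2).

Taking $x=1$ shows that $\bar\eta$ has integer values on $H_{2r}(C)$. Call $K$ \emph{$p$-admissible} if $\langle\bar\eta,\iota\rangle$ is prime to $p$ for some $\iota\in H_{2r}(C)$.

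\begin{lemma}\label{lem:denominator}
Let $K$ be $p$-admissible, and let $x\in H^*(BT,\Z_{(p)})$ be homogeneous of positive degree. Then the restriction $y\in H^*(C,\Z_{(p)})$ of $\phi_!(x\omega)$ is torsion.

Let $B$ be a finite complex with $H^*(B,\Z_{(p)})$ free, and let $g\colon\Sigma B\to BK$ be a map. If $p^ay=0$, then $p^ag^*\av(x)$ lies in the lattice $H^*(\Sigma B,\Z_{(p)})\subset H^*(\Sigma B,\Q)$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{eq:average}. Let $\mathcal E\to\Sigma B$ be the pullback of the Borel construction of $C$. Regard $\Sigma B$ as the cone on $B$ with its base collapsed. Trivialising $\mathcal E$ over the cone gives
\[
H^*(\mathcal E,C;\Z_{(p)})\cong\tilde H^*(\Sigma B,\Z_{(p)})\otimes H^*(C,\Z_{(p)}),
\]
and similarly over $\Q$. Under the rational isomorphism, the relative class $g^*\av(x)\cdot\eta$ corresponds to $g^*\av(x)\otimes\bar\eta$.

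If $p^ay=0$, then the pullback of $p^a\phi_!(x\omega)$ to $\mathcal E$ lifts to some $v\in H^*(\mathcal E,C;\Z_{(p)})$. By Proposition \ref{prop:baird}, restriction to the fibre $C$ is rationally onto. So $H^*(\mathcal E,C;\Q)\to H^*(\mathcal E,\Q)$ is injective, and \eqref{eq:average} shows that $v$ equals $p^ag^*\av(x)\otimes\bar\eta$ rationally. Evaluating the second factor on $\iota$ finishes the proof.
\end{proof}

We next verify admissibility, beginning with the unitary groups. The construction is a variant of the spectral cover description of bundles on an elliptic curve \cite{FMW}.

\begin{lemma}\label{lem:unitary}
The joint spectrum map $C_2(U(n))\to\Sym^n(S^1\times S^1)$ has a section up to homotopy. Consequently $U(n)$ is $p$-admissible for every $p$.
\end{lemma}

\begin{proof}
Let $E=\C/(\Z+i\Z)$ and $M=\C^2/\Z^2\cong(\C^\times)^2$. The map $\mu\colon M\to E$ given by $(u,v)\mapsto u+iv$ is a holomorphic principal $\C$-bundle. It identifies $S^1\times S^1=\R^2/\Z^2$ with $E$. View $S=\Sym^nE$ as the manifold of effective divisors of degree $n$. Taking the joint spectrum and applying $\mu$ gives a map
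\[
\chi\colon C_2(GL_n(\C))\to S,
\]
which extends the map in the statement. By Theorem \ref{thm:PS}, it suffices to find a continuous section of $\chi$.

For $D\in S$, the sections of $\mu$ over the finite subscheme $D$ form an affine space under $H^0(\cO_D)$. These affine spaces form a bundle over $S$, and we choose a continuous section of it. Pulling back the two coordinates of $(\C^\times)^2$ yields units $a_D,b_D\in H^0(\cO_D)$, depending continuously on $D$.

For $\xi\in E$, let $\cL_\xi=\cO_E((n-1)[0]+[\xi])$. If the points of $D$ have sum $s_1+is_2\in E$, put
\[
\xi(D)=s_1+\tfrac12\in\R/\Z\subset E .
\]
This differs from the sum of the points of $D$. So $\cL_{\xi(D)}(-D)$ is a nontrivial line bundle of degree zero, and it has no cohomology. Hence restriction
\[
H^0(E,\cL_{\xi(D)})\to H^0(D,\cL_{\xi(D)}|_D)
\]
is an isomorphism. The spaces on the left form a complex vector bundle of rank $n$ on $S$. It is pulled back from the circle $\R/\Z$, and is therefore trivial. In a trivialisation, multiplication by $a_D$ and $b_D$ on the right defines a commuting pair in $GL_n(\C)$. This pair depends continuously on $D$, and $\chi$ maps it to $D$.

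Finally, $\chi\phi$ is the projection to $T^2=E^n$ followed by the map $E^n\to S$ of degree $n!$. Thus $\pm\bar\eta$ is the pullback of a generator of $H^{2n}(S)$, and we take for $\iota$ the image of $[S]$.
\end{proof}

\begin{proposition}\label{prop:admissible}
In cases \textup{(a)} and \textup{(b)} of Theorem \ref{thm:pairs}, the group $K$ is $p$-admissible.
\end{proposition}

\begin{proof}
Tori are $p$-admissible, and so are products of $p$-admissible groups. We need two further permanence properties.

(1) \emph{Let $h\colon L\to K$ be a homomorphism with finite kernel between compact connected groups of equal rank. Suppose that $|\ker h|$ and $|W_K|/|W_L|$ are prime to $p$. If $L$ is $p$-admissible, then so is $K$.} Applying $\phi^*$ shows that
\[
h^*\bar\eta_K=\pm|\ker h|^2\,\frac{|W_K|}{|W_L|}\,\bar\eta_L ,
\]
so we may push $\iota$ forward along $h$.

(2) \emph{Let $K\subset\hat K$ be a closed connected subgroup containing the commutator subgroup of $\hat K$. If $\hat K$ is $p$-admissible, then so is $K$.} The map $C_2(\hat K)_1\to(\hat K/K)^2$ is a fibre bundle, locally trivialised by central translations. A maximal torus of $\hat K$ meets $K$ in a maximal torus, so the fibre is $C_2(K)_1$. Let $i$ be the inclusion of the fibre. Its Gysin map commutes with $\phi^*$, and the Gysin map for the maximal tori preserves top classes. Hence $i_!\bar\eta_K=\pm\bar\eta_{\hat K}$, and we may use the class $i^!\iota$.

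Consider case (b). By (1) we may pass to a cover of degree prime to $p$, and assume that $\pi_1(K)$ is torsion free. The commutator subgroup is then $K'=\prod SU(n_j)$. The standard representation of each factor extends to $K$, because its highest weight extends from the subtorus $T\cap K'$ to $T$. We obtain an embedding
\[
K\to\prod U(n_j)\times K/K',
\]
to which (2) and Lemma \ref{lem:unitary} apply.

Consider case (a). By Borel \cite{Bor61}, the group $\pi_1(K)$ has no $p$-torsion. Moreover $p\geq5$ if $K$ has a factor of type $F_4$, $E_6$ or $E_7$, and $p\geq7$ if it has one of type $E_8$. Let $L\supset T$ be the connected subgroup whose root system is chosen in each simple factor as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccccccc}
K&A_n&B_n,C_n&D_n&G_2&F_4&E_6&E_7&E_8\\ \hline
L&A_n&A_{n-1}&A_{n-1}&A_2&\emptyset&A_5&A_6&A_7\\
\text{index}&1&2^n&2^{n-1}&2&2^73^2&2^33^2&2^63^2&2^73^35
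\end{array}
\]
For $G_2$ we take the long roots, and in all other cases a Levi subsystem. The last row gives the index of the Weyl groups, which is prime to $p$. The coroot lattice of $L$ is a direct summand of that of $K$, so $\pi_1(L)$ has no $p$-torsion. Thus $L$ falls under case (b), and we conclude by (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}\textup{(a)} and \textup{(b)}]
The case $k=1$ is \cite[Theorem 1.1]{GH}. So let $q=p^k$ with $k\geq2$. The Weyl group $W_1$ of some simple factor of $K$ has an element of order $q$. Let $K_1\to K$ be the simply connected cover of this factor, with maximal torus $T_1$.

By the restrictions on $p$ recalled above, $p^2$ does not divide the order of the Weyl group of any exceptional factor. So either $K_1=SU(n)$, or $p$ is odd and $K_1$ is $Sp(n)$, $Spin(2n+1)$ or $Spin(2n)$. In each case $q\leq n$.

Let $z_1,\dots,z_n\in H^2(BT_1)$ be the standard characters. Put $y_i=z_i$ in type $A$, and $y_i=z_i^2$ otherwise. Then $W_1$ acts on the $y_i$ through the full symmetric group. For $2\leq s\leq n-1$, the elementary symmetric function $\sigma_s$ of the $y_i$ is one of the polynomial generators of $H^*(BK_1,\Z_{(p)})$. Let
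\[
g\colon\Sigma K_1\to BK_1\to BK
\]
be the canonical map. Pullback to $\Sigma K_1$ annihilates products of classes of positive degree. It sends $\sigma_s$ to the suspension of a generator of the exterior algebra $H^*(K_1,\Z_{(p)})$, and hence to a class not divisible by $p$ \cite{Bor53}.

Define $j\in\{1,\dots,q\}$ by $q\mid n-j+1$. Since $4\leq q\leq n$, we have $j\leq n-3$. Choose $s\in\{n-2,n-1\}$ prime to $p$, so that $s\geq\max(j,2)$. Set
\[
x_1=y_1^{s-j+1}y_2\cdots y_j .
\]
As $\pi_1(K)$ has no $p$-torsion, $x_1$ is the restriction of a class $x\in H^*(BT,\Z_{(p)})$. The restriction of $\av(x)$ to $BK_1$ is the average of $x_1$ over $W_1$, which is
\[
\frac{(n-j)!}{n!}\sum_{i_1,\dots,i_j\text{ distinct}}y_{i_1}^{s-j+1}y_{i_2}\cdots y_{i_j}.
\]

Work modulo products of symmetric polynomials of positive degree. By M\"obius inversion over set partitions of $\{1,\dots,j\}$, the sum is congruent to $\pm(j-1)!\sum_iy_i^s$. By Newton's identities, $\sum_iy_i^s$ is congruent to $\pm s\,\sigma_s$. Therefore $g^*\av(x)$ is the pullback of
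\[
\pm\frac{s\,(j-1)!\,(n-j)!}{n!}\,\sigma_s=\pm\frac{s}{(n-j+1)\binom n{j-1}}\,\sigma_s .
\]
The numerator on the right is prime to $p$, and the denominator is divisible by $q$. By Proposition \ref{prop:admissible} and Lemma \ref{lem:denominator}, the class $\phi_!(x\omega)$ restricts to a torsion class on $C$ whose order is divisible by $q$.
\end{proof}

\section{The Lie algebra case}\label{sec:lie}

Let $C_m(\fk)\subset\fk^m$ be the space of commuting $m$-tuples in the Lie algebra of $K$. The torsion primes of its compactly supported cohomology were found in \cite[Theorem 1.3]{GH}. Our two main constructions give information on the orders here too.

\begin{theorem}
For odd $m\geq3$, the group $H_c^*(C_m(\fk))$ contains an element of order $|P|$ for each $P$ as in Theorem \ref{thm:main}. The torsion in $H^*_c(C_2(\fk))$ is annihilated by $|W|$.
\end{theorem}

\begin{proof}
For odd $m$, the manifold $K/T\times_W\ft^m$ is oriented. Conjugation maps it properly onto $C_m(\fk)$, and identifies $O=K/T\times_W(\ft^m)^\circ$ with an open subset. Appending zeros and applying Lemma \ref{lem:section} gives a map $\Omega/W\to O$. As in Proposition \ref{prop:detect}, it follows that $\rho\colon H^i(W)\to H^i(\Omega/W)$ factors through $H^{BM}_{\nu+mr-i}(C_m(\fk))$. By Lemma \ref{lem:split} and Proposition \ref{prop:flat}, the Borel--Moore homology has an element of order $|P|$. The universal coefficient theorem for the one-point compactification gives the first statement.

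For $m=2$, send a commuting pair with $\fm$-components $(u,v)$ to $v-iu\in\fm$. The $\ft$-component of the commutator is that of $[u,v]$. So by \eqref{eq:moment}, this $T$-equivariant map vanishes exactly on $\ft^2$. Let $\tau$ be the Euler class of the bundle associated with $\fm$ on $K\times_TC_2(\fk)\cong K/T\times C_2(\fk)$. It is zero on the complement of $K/T\times\ft^2$, and its integral along $K/T$ is $|W|$.

A torsion class $y\in H_c^*(C_2(\fk))$ pulls back to zero in the torsion-free group $H_c^*(K/T\times\ft^2)$. Its pullback to $K\times_TC_2(\fk)$ therefore comes from the compactly supported cohomology of the complement. Hence $y\tau=0$, and integrating along $K/T$ gives $|W|\,y=0$.
\end{proof}

Two questions are left open: whether $\exp W$ divides $e_2(G)$ for every $G$, and whether $e_m(G)$ divides $|W|$ for all $m\geq3$. For simply connected simple groups, the first is reduced by our results to the prime $2$ in types $B_n$, $E_6$ and $E_7$, and the prime $3$ in types $E_7$ and $E_8$. (For $E_6$ at the prime $3$, apply Corollary \ref{cor:points} to an element of order $9$.)

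\end{document}
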